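# THE DERIVED LENGTH OF A FINITE GROUP OF BOUNDED RANK WITH AN ALMOST FIXED-POINT-FREE AUTOMORPHISM.

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that a finite soluble group of rank $r$ having an automorphism with $m$ fixed points has derived length $O(\log r)+\log_2\log_2(2m)+O(1)$, and that both terms are needed. We deduce logarithmic bounds for $p$-automorphisms of $p$-groups and for $p$-groups with a small centralizer.

## 0. Introduction.

In 1963 Kreknin [10] proved that a Lie ring with a fixed-point-free automorphism of order $n$ is soluble, with a bound on the derived length that is exponential in $n$. Thirty years later Shalev [15] observed that only the number of distinct eigenvalues matters. He applied this to finite groups of rank $r$, that is, groups all of whose subgroups can be generated by $r$ elements.

Suppose such a group has an automorphism with $m$ fixed points. Shalev showed that it has a soluble subgroup of index bounded in terms of $r$ and $m$. When the automorphism has coprime order, he bounded the derived length of this subgroup as well. Khukhro [9] in the coprime case, and Jaikin-Zapirain [7] in general, obtained such a subgroup with derived length bounded in terms of $r$ alone.

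These theorems leave the following question.

**Question.** How large can the derived length be, as a function of $r$ and $m$? In particular, how large can it be for a group of rank $r$ with a fixed-point-free automorphism?

The published upper bounds known to us are at least exponential in $r$, while the known examples have derived length of order $\log r$. We show that the examples give the true order of growth. No assumption is made on the order of the automorphism.

Kreknin's theorem is not used. We reduce to a $p$-subgroup of $GL_r(\mathbf Z/p^N)$ normalized by a matrix $\varphi$. A shortage of fixed points makes the characteristic polynomial constant on a large part of the coset of $\varphi$. By rescaling the Lie algebra, we turn this congruence into an exact statement about an algebraic group over $\overline{\mathbf F}_p$. The precision $N$ is divided only by a polynomial in $r$ along the way, and this is what produces the logarithm.

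Section 1 states the main theorem and reduces it to the linear case, which is treated in Section 2. Section 3 gives some consequences.

## 1. The Main Theorem.

We write $\lg$ for $\log_2$, $\mathrm{dl}(G)$ for the derived length of $G$, and $C_G(\varphi)$ for the group of fixed points of an automorphism $\varphi$.

Two standard facts will be used without comment. A nilpotent group of class $c$ has derived length at most $\lceil\lg(c+1)\rceil$. If $G$ is finite and $K$ is a $\varphi$-invariant normal subgroup, then $|C_{G/K}(\varphi)|\le|C_G(\varphi)|$.

**Theorem 1.** Let $G$ be a finite soluble group of rank $r\ge1$, and let $\varphi$ be an automorphism of $G$ with $m$ fixed points. Then
$$\mathrm{dl}(G)\le 16\lg r+\lg\lg(2m)+16 .$$
Moreover, $G$ has a characteristic subgroup of derived length at most $16\lg r+17$ whose index is bounded in terms of $r$ and $m$.

*Remarks.* (i) A finite group with a fixed-point-free automorphism is soluble [14]. (This depends on the classification of finite simple groups, which is used nowhere else below.) So every finite group of rank $r$ with a fixed-point-free automorphism has derived length at most $16\lg r+16$.

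(ii) We have not tried to optimize the constant $16$.

For $p$-groups a weaker hypothesis than bounded rank suffices.

**Theorem 2.** Let $P$ be a finite $p$-group whose characteristic subgroups can all be generated by $r\ge1$ elements. Let $\varphi$ be an automorphism of $P$ with at most $p^e$ fixed points, where $e\geq 0$ is an integer. Then $P$ has a $\varphi$-invariant normal subgroup $H$ with
$$[P:H]\le p^{5r^4(e+1)}\qquad\text{and}\qquad \mathrm{dl}(H)\le 10\lg r+10 .$$
In particular, $\mathrm{dl}(P)\le 14\lg r+\lg(e+1)+14$.

Both theorems rest on the following result, which is proved in Section 2.

**Proposition.** Let $r\ge2$. Let $Q$ be a $p$-subgroup of $GL_r(\mathbf Z/p^N)$ normalized by a matrix $\bar\varphi\in GL_r(\mathbf Z/p^N)$, and suppose $|C_Q(\bar\varphi)|\le p^e$. Then $Q$ has a $\bar\varphi$-invariant normal subgroup of index at most $p^{5r^3(e+1)}$ whose derived subgroup is nilpotent of class at most $20r^9$.

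*Proof of Theorem 2.* If $r=1$ then $P$ is cyclic, so assume $r\ge2$. By Thompson's theorem on critical subgroups [5, Theorem 5.3.11], $P$ has a characteristic subgroup $C$ of class at most $2$ with $C_P(C)=Z(C)$.

Write $A=C/C'$ additively. Let $p^{k_1}<\dots<p^{k_l}$ be the distinct orders of its cyclic direct factors, and put $k_0=0$. Then $l\le r$, and
$$A_i=p^{k_{i-1}}A/p^{k_i}A\qquad(1\le i\le l)$$
is a free module of rank at most $r$ over $\mathbf Z/p^{k_i-k_{i-1}}$. By adding a summand on which $P$ and $\varphi$ act trivially, we may take its rank to be $r$.

The image $Q_i$ of $P$ in $\mathrm{Aut}(A_i)$ is normalized by the automorphism of $A_i$ induced by $\varphi$. Since $Q_i$ is a quotient of $P$, this automorphism centralizes at most $p^e$ of its elements. Apply the Proposition to each $Q_i$, and let $H$ be the intersection of the preimages in $P$ of the resulting subgroups. Then $H$ is normal and $\varphi$-invariant, and $[P:H]\le p^{5r^4(e+1)}$.

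Let $K\le H$ be the subgroup of $P$ acting trivially on every $A_i$. The derived subgroup of $H/K$ has class at most $20r^9$.

The group $K$ stabilizes a series of length $l\le r$ in $A$, so $K_1=K^{(\lceil\lg r\rceil)}$ acts trivially on $C/C'$. As $C$ has class at most $2$, $K_1$ also acts trivially on $C'$. Hence $K_1'$ centralizes $C$. It therefore lies in $Z(C)$, and $K_1''=1$. Thus
$$\mathrm{dl}(H)\le 1+\lceil\lg(20r^9+1)\rceil+\lceil\lg r\rceil+2\le10\lg r+10 .$$
Finally, $P/H$ has class less than $5r^4(e+1)$, so $\mathrm{dl}(P/H)\le4\lg r+\lg(e+1)+4$. ∎

*Proof of Theorem 1.* The Fitting subgroup $F$ of $G$ is the intersection of the centralizers of the chief factors, and each chief factor is a vector space of dimension at most $r$. A finite soluble group with a faithful, completely reducible module of dimension $n$ has derived length at most $2\lg(2n)$ [12, Theorem 3.9]. So
$$\mathrm{dl}(G/F)\le2\lg r+2 .$$

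Let $p^{e_p}$ be the number of fixed points of $\varphi$ on $O_p(G)$. Then $\prod_p p^{e_p}\le m$, so $e_p+1\le\lg(2m)$. Applying Theorem 2 to each $O_p(G)$ gives the first assertion.

For the second, put $H_p=O_p(G)$ if $e_p=0$. Otherwise let $H_p$ be the subgroup of $O_p(G)$ given by Theorem 2, which has index at most $p^{10r^4e_p}$. The product of the $H_p$ is normal in $F$, has index $n\le m^{10r^4}$ in $F$, and has derived length at most $14\lg r+14$. It contains the characteristic subgroup $F^n$ generated by the $n$th powers.

The nilpotent group $F/F^n$ has rank at most $r$ and exponent dividing $n$, so its order is bounded in terms of $r$ and $n$ [4, Chapter 2]. Hence the characteristic subgroup $G_1=C_G(F/F^n)$ has index bounded in terms of $r$ and $m$. Since $(G_1\cap F)'\le F^n$, we get
$$\mathrm{dl}(G_1)\le(2\lg r+2)+1+(14\lg r+14).\qquad∎$$

*Examples.* (1) Let $G$ be the group of upper unitriangular $k\times k$ matrices over $\mathbf F_p$, where $p>k\geq 2$, and let $\zeta$ generate $\mathbf F_p^\times$. Conjugation by $\mathrm{diag}(\zeta,\zeta^2,\dots,\zeta^k)$ is fixed-point-free on $G$. The rank $r$ of $G$ is less than $k^2$, and $\mathrm{dl}(G)=\lceil\lg k\rceil\ge\frac12\lg r$. So the largest derived length of a finite group of rank at most $r$ with a fixed-point-free automorphism has order of growth exactly $\log r$.

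(2) Let $G=\ker(SL_2(\mathbf Z/3^N)\to SL_2(\mathbf F_3))$, where $N\ge2$. It has rank $3$, order $3^{3(N-1)}$, and derived length $\lceil\lg N\rceil$. Taking $\varphi$ to be the identity shows that the coefficient $1$ of $\lg\lg(2m)$ cannot be reduced.

## 2. Linear Groups over $\mathbf Z/p^N$.

Throughout this section $r\ge2$ and $N\ge2$. Let $v$ be the valuation of $\overline{\mathbf Q}_p$ with $v(p)=1$, and let $\mathcal O$ be its valuation ring. Put $M=M_r(\mathbf Z_p)$. For a $\mathbf Z_p$-submodule $L$ of $M$, write $L_{\mathcal O}$ for its $\mathcal O$-span in $M_r(\overline{\mathbf Q}_p)$. Each infinite series below has all its terms in one finite extension of $\mathbf Q_p$, and is summed there.

The exponential is an isometry from $p^2M_{\mathcal O}$ onto $1+p^2M_{\mathcal O}$. The part of degree $n$ in the Campbell-Hausdorff series is a combination of commutators with coefficients of valuation at least $-(n-1)$ [4, Chapter 6]. So if $L$ is a Lie $\mathbf Z_p$-subalgebra of $M$, $b\ge2$, and $x,y\in p^bL_{\mathcal O}$, then
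$$\exp(x)\exp(y)=\exp(x+y+z)\quad\text{with}\quad z\in p^{2b-1}L_{\mathcal O}.\tag{1}$$

Fix $\varphi\in GL_r(\mathbf Z_p)$ and put $\theta(x)=\varphi^{-1}x\varphi$.

**Definition.** An open, $\theta$-stable Lie $\mathbf Z_p$-subalgebra $\mathfrak L$ of $p^{2r}M$ is *isospectral* if, for all $k$ and all $x_1,\dots,x_k\in\mathfrak L_{\mathcal O}$, the characteristic polynomials of $\varphi\exp(x_1)\cdots\exp(x_k)$ and $\varphi$ are congruent modulo $p^N$.

The first lemma uses multiplication by $p$ to carry information about fixed points from one layer of a lattice to the deeper ones. This is a standard device for uniform groups (see, for instance, [3]).

**Lemma 1.** Let $L$ be an open, $\theta$-stable Lie $\mathbf Z_p$-subalgebra of $M$ such that $p^eL\subseteq(\theta-1)L+p^NM$. Then $p^{2e+2r}L$ is isospectral.

*Proof.* By (1), it is enough to consider $\varphi\exp(z)$ with $z\in p^aL_{\mathcal O}$ and $a\ge2e+2$.

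Put $b=a-e\ge2$. By hypothesis there is $w\in p^bL_{\mathcal O}$ with $z-\theta(w)+w\in p^NM_{\mathcal O}$. Using (1) twice, we get
$$\exp(-w)\,\varphi\exp(z)\exp(w)=\varphi\exp(-\theta(w))\exp(z)\exp(w)\equiv\varphi\exp(z')\pmod{p^N},$$
where $z'\in p^{2b-1}L_{\mathcal O}$.

Since $2b-1\ge a+1$, we have increased $a$ without changing the characteristic polynomial modulo $p^N$. Repeat until $a\ge N$. ∎

The next lemma is a variant of the theorem that a connected linear algebraic group having an automorphism with finitely many fixed points is soluble. The argument is the classical one [17, §10].

**Lemma 2.** Let $H$ be a closed, connected subgroup of $GL_r(\overline{\mathbf F}_p)$ that is generated by unipotent elements and normalized by $\psi\in GL_r(\overline{\mathbf F}_p)$. If the characteristic polynomial is constant on $\psi H$, then $H$ is unipotent.

*Proof.* The unipotent elements of a connected soluble group form a subgroup, so it suffices to show that $H$ is soluble. Suppose it is not.

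The pairs consisting of a Borel subgroup of $H$ and a maximal torus in it are all conjugate under $H$. After multiplying $\psi$ by an element of $H$, we may therefore assume that $\psi$ normalizes such a pair. The torus is identified with a maximal torus of the reductive group $H/R_u(H)$, whose root system is nonempty. Conjugation by $\psi$ permutes the positive coroots, so it fixes their sum, which is a nontrivial cocharacter $\lambda$ of the torus.

Thus $\psi$ commutes with every $\lambda(z)$. The eigenvalues of $\psi\lambda(z)$ are then of the form $c_iz^{n_i}$, with $c_i\ne0$ and the $n_i$ not all zero. Infinitely many eigenvalues occur as $z$ varies, a contradiction. ∎

We need the following case of Shirshov's theorem [13, §4.2]. It applies because $r\times r$ matrices satisfy the standard identity of degree $2r$.

(S) *Let $Z$ be a finite subset of $M_r(\overline{\mathbf Q}_p)$. If every product of at most $2r$ elements of $Z$ has all its eigenvalues in $\mathcal O$, then the $\mathcal O$-algebra generated by $Z$ is a finitely generated $\mathcal O$-module.*

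The following lemma is the main step. It says that, even after an isospectral algebra has been magnified considerably, those of its elements that individually have small eigenvalues generate a bounded ring.

**Lemma 3.** Let $\mathfrak L$ be isospectral, and let $T\ge0$ be an integer with $2r^4T<N$. Put
$$X=\{x\in p^{-T}\mathfrak L_{\mathcal O} : \text{every eigenvalue of } x \text{ has valuation at least } r\},$$
and let $S$ be the $\mathcal O$-span of $X$. Then every finite subset of $S$ generates a bounded $\mathcal O$-algebra. In particular, the eigenvalues of every element of $S$ lie in $\mathcal O$.

*Proof.* Fix a finite extension $E$ of $\mathbf Q_p$, and put $X_E=X\cap M_r(E)$. This set is bounded and $\theta$-stable. It suffices to show that it generates a bounded $\mathcal O$-algebra.

*The critical scale.* Choose a finite subset $Y$ of $X_E$ such that, for each $j$ with $1\le j<r$, the matrices $x^j/j!$ with $x\in Y$ span the same module over the integers of $E$ as those with $x\in X_E$. Regard $x^j/j!$ (for $x\in Y$ and $1\le j<r$) as a letter of degree $j$.

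For a word $w$ in these letters, let $\mu(w)\in\mathbf Q\cup\{\infty\}$ be the least valuation of an eigenvalue of $w$. Put
$$s=\max_w\left(-\frac{\mu(w)}{\deg w}\right),$$
where $w$ runs over the nonempty words with at most $2r$ letters. If $s<0$, then (S) finishes the proof. We assume that $s\ge0$ and derive a contradiction.

Choose $\omega\in\mathcal O$ with $v(\omega)=s$. By (S), the unital $\mathcal O$-algebra $A$ generated by the $(\omega x)^j/j!$, for $x\in Y$ and $1\le j<r$, is a finitely generated $\mathcal O$-module. By the choice of $s$, some nonempty word $w_0$ in these generators has an eigenvalue that is a unit.

By the choice of $Y$, the algebra $A$ contains $(\omega x)^j/j!$ for all $x\in X_E$ and $j<r$. So it is normalized by $\varphi$. Thus $V=A\cdot\mathcal O^r$ is a free $\mathcal O$-module of rank $r$, stable under $A$ and $\varphi^{\pm1}$. We choose a basis of $V$, and use a bar for reduction modulo the maximal ideal of $\mathcal O$.

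*An algebraic group.* Let $x\in X_E$ and $x'=\omega x$. The matrix $p^{-r}x'$ satisfies a monic polynomial of degree $r$ over $\mathcal O$. So for $j\ge r$ we have
$$x'^j=\sum_{i<r}c_{ij}x'^i\quad\text{with}\quad v(c_{ij})\ge(j-i)r .$$
Since $v(j!)\le j-1$, it follows that
$$x'^j/j!\in p^{(j-r)(r-1)+1}A\qquad(j\ge r).\tag{2}$$
Hence $\exp(\tau\omega x)$ converges for $\tau\in\mathcal O$ and preserves $V$. Its reduction is
$$u_x(\bar\tau)=\sum_{j<r}\bar\tau^{\,j}\ \overline{(\omega x)^j/j!}\,.$$
Each $u_x$ is a homomorphism from the additive group to $GL_r(\overline{\mathbf F}_p)$.

Let $H$ be the group generated by the images of the $u_x$, for $x\in X_E$. It is closed and connected [2, Proposition 2.2], and it is normalized by $\bar\varphi$.

Every element of $H$ is a product of at most $2r^2$ elements of the form $u_x(\bar\tau)$. Indeed, the closure of a product of images of the $u_x$ is irreducible. Unless it is all of $H$, a suitable further factor raises its dimension. So some product of at most $\dim H\le r^2$ images is a dense constructible subset of $H$, and the product of this subset with itself is $H$.

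The group $H$ is not unipotent. If it were, then in a suitable basis all the $\overline{(\omega x)^j/j!}$ with $1\le j<r$ would be strictly upper triangular, and $\bar w_0$ would be nilpotent.

By Lemma 2, there are therefore $x_1,\dots,x_k\in X_E$ with $k\le2r^2$, and a coefficient $c$ of the characteristic polynomial, such that
$$c\big(\bar\varphi\,u_{x_1}(\tau_1)\cdots u_{x_k}(\tau_k)\big)-c(\bar\varphi)\tag{3}$$
is a nonzero polynomial in $\tau_1,\dots,\tau_k$. Its total degree is at most $rk(r-1)\le2r^4$.

*Comparison of two scales.* Consider the power series
$$f(\tau_1,\dots,\tau_k)=c\big(\varphi\exp(\tau_1x_1)\cdots\exp(\tau_kx_k)\big)-c(\varphi)=\sum_\nu f_\nu\tau^\nu .$$
By (2), $f(\omega\tau)$ has coefficients in $\mathcal O$, and its reduction is (3). So there is a multi-index $\nu$ with $|\nu|\le2r^4$ and
$$v(f_\nu)=-s|\nu|\le0 .$$

On the other hand, $p^Tx_i\in\mathfrak L_{\mathcal O}$. So the coefficients of $f(p^T\tau)$ tend to $0$ and, because $\mathfrak L$ is isospectral, its values on $\mathcal O^k$ lie in $p^N\mathcal O$. The residue field is infinite, so the least valuation of a value of such a series equals the least valuation of a coefficient. Hence
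$$v(f_\nu)\ge N-T|\nu|\ge N-2r^4T>0 .$$
This is the desired contradiction. ∎

Next we show that commutators are small when measured against $S$. The second half of the proof adapts a familiar argument from Banach algebras [11], in which one studies $\exp(\tau h)\,y\exp(-\tau h)$ as an analytic function of $\tau$.

**Lemma 4.** Let $\mathfrak L$ be isospectral, and let $t\ge r+2$ be an integer with $4r^8t<N$. Define $X$ and $S$ as in Lemma 3, with $T=2r^4t$. Then $[\mathfrak L,\mathfrak L]\subseteq p^{t-r-2}S$.

*Proof.* Let $h,y\in\mathfrak L$, and let $D=\mathrm{ad}\,h$ act on $M_r(\overline{\mathbf Q}_p)$. It preserves $\mathfrak L_{\mathcal O}$, and its $r^2$ eigenvalues lie in $\mathcal O$.

Let $I$ be the ideal of elements of valuation greater than $t$. Divide the eigenvalues of $D$ into classes modulo $I$. Call a class $C$ *large* if its elements have valuation at most $t-r$. Let $W_C$ be the sum of the generalized eigenspaces of $D$ with eigenvalue in $C$, and let $y_C$ be the component of $y$ in $W_C$.

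Factor the characteristic polynomial of $D$ as $g_1g_2$, where $g_1$ collects the roots in $C$. The resultant of $g_1$ and $g_2$ has valuation at most $r^4t$. So the projection onto $W_C$ lies in $p^{-r^4t}\mathcal O[D]$, and
$$y_C\in p^{-r^4t}\mathfrak L_{\mathcal O}.\tag{4}$$

*The large classes.* Let $C$ be large and let $\alpha\in C$. Group the generalized eigenspaces of $h$ on $\overline{\mathbf Q}_p^{\,r}$ according to the class of the eigenvalue modulo $I$. An element of $W_C$ maps the part belonging to $\beta$ into the part belonging to $\beta+\alpha$.

For $1\le j\le r$ we have $v(j\alpha)\le t$. So $\beta,\beta+\alpha,\dots,\beta+r\alpha$ are distinct modulo $I$. At most $r$ of the parts are nonzero, so every element of $W_C$ is nilpotent. By (4), both $p^{-t}y_C$ and $p^{-t}Dy_C$ therefore belong to $X$. Thus
$$y_C,\ Dy_C\in p^tS\qquad(C\text{ large}).\tag{5}$$

*The remaining classes.* Put $y_0=y-\sum_{C\text{ large}}y_C$. Since $y\in p^{2r}M$, we have $p^{-r}y\in X$. With (5) this gives $y_0\in p^rS$. By Lemma 3, every eigenvalue of $y_0$ has valuation at least $r$.

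Put $D_1=p^{-(t-r)}D$. The element $y_0$ is killed by a monic polynomial in $D_1$ over $\mathcal O$ of degree at most $r^2$. Together with (4), this shows that
$$D_1^jy_0\in p^{-r^2t-r^4t}\mathfrak L_{\mathcal O}\subseteq p^{-T}\mathfrak L_{\mathcal O}\qquad\text{for all } j\ge0 .$$

Put $u=t-r-2$ and
$$z_j=\frac{(p^{-u}D)^jy_0}{j!}=\frac{p^{2j}}{j!}\,D_1^jy_0\ \in\ p^{\,j-T}\mathfrak L_{\mathcal O}.$$
For $\tau\in\mathcal O$, the series $y(\tau)=\sum_j\tau^jz_j$ converges to an element of $p^{-T}\mathfrak L_{\mathcal O}$. If $\tau=p^u\sigma$ with $\sigma\in\mathcal O$, then
$$y(\tau)=\exp(\sigma h)\,y_0\exp(-\sigma h).$$
So the coefficients of the characteristic polynomial of $y(\tau)$ are power series in $\tau$ that converge on $\mathcal O$ and are constant on $p^u\mathcal O$. They are therefore constant. Hence $y(\tau)$ has the same eigenvalues as $y_0$, and $y(\tau)\in X$ for every $\tau\in\mathcal O$.

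The tail $\sum_{j\ge T}\tau^jz_j$ lies in $\mathfrak L_{\mathcal O}\subseteq X$. So $\sum_{j<T}\tau^jz_j\in S$ for every $\tau\in\mathcal O$. Substitute $T$ values of $\tau$ with distinct residues. Their Vandermonde determinant is a unit, so $z_j\in S$ for each $j<T$. In particular $Dy_0=p^uz_1\in p^uS$. With (5), this gives $[h,y]=Dy\in p^uS$. ∎

**Lemma 5.** Let $\mathfrak L$ be isospectral, and let $\Gamma=\exp\mathfrak L$ be a group. Then the image of $\Gamma'$ in $GL_r(\mathbf Z/p^N)$ is nilpotent of class at most $20r^9$.

*Proof.* The image of $1+pM$ has class less than $N$, so we may assume that $N\ge20r^9$. Put $t=\lfloor N/(5r^8)\rfloor$ and $u=t-r-2$. Then $t\ge4r\ge2r+4$, so $u\ge t/2$, and
$$4r^8t<N\le10r^8t\le20r^8u .$$

Let $B$ be the unital $\mathbf Z_p$-algebra generated by $p^{-2}\mathfrak L$ and $p^{-u}[\mathfrak L,\mathfrak L]$. In the notation of Lemma 4, both of these finitely generated modules lie in $S$. The first does because $2r-2\ge r$, and the second by Lemma 4.

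By Lemma 3, $B$ is bounded, so it is a free $\mathbf Z_p$-module of rank at most $r^2$. The algebra $B/pB$ is then spanned by products of fewer than $r^2$ generators. By Nakayama's lemma, so is $B$. The generators lie in $p^{-u}M$, and therefore
$$B\subseteq p^{-r^2u}M .$$

For $h\in\mathfrak L$, the matrix $\exp(h)-1$ is a convergent series in $p^{-2}h$ with coefficients in $p^2\mathbf Z_p$. Also $[p^{-2}h,p^{-2}y]\in p^{u-4}B$ for $h,y\in\mathfrak L$. So $\Gamma\le B^\times$, and any two elements of $\Gamma$ commute modulo $p^uB$.

Thus $\Gamma'\le1+p^uB$. The $j$th term of the lower central series of $\Gamma'$ then lies in
$$1+p^{ju}B\subseteq1+p^{(j-r^2)u}M .$$
This is trivial modulo $p^N$ for $j=r^2+20r^8$, which is at most $20r^9$. ∎

*Proof of the Proposition.* If $N\le2$ then $|Q|\le p^{2r^2}$, and the trivial subgroup will do. Assume that $N>2$. Lift $\bar\varphi$ to $\varphi\in GL_r(\mathbf Z_p)$, and let $U$ be the preimage of $Q$ in $GL_r(\mathbf Z_p)$.

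The subgroup $U_0=U\cap(1+p^2M)$ has index at most $p^{2r^2}$ in $U$. It is a torsion-free pro-$p$ group of rank at most $r^2$ [4, Theorems 3.8 and 5.2].

By a theorem of Lubotzky and Mann [4, Theorem 3.10], a pro-$p$ group of rank $d$ has a powerful, open, characteristic subgroup of index at most $p^{d(\lceil\lg d\rceil+1)}$. So $U_0$ has such a subgroup $U_1$ of index at most $p^{2r^3}$. Being torsion-free, $U_1$ is uniform [4, Theorem 4.5].

A uniform group is a Lie algebra over $\mathbf Z_p$ under operations defined by the usual limit formulas [4, Theorem 4.30]. The matrix logarithm carries these operations to the sum and commutator of matrices. Hence $\log U_1$ is a Lie subalgebra of $p^2M$, and so is
$$L=\log U_1+p^NM .$$
This algebra is open, and it is stable under conjugation by $\varphi$ and by $U$.

The exponential induces a $\varphi$-equivariant bijection from $L/p^NM$ to the image of $U_1$ in $Q$. So the kernel of $\theta-1$ on the finite group $L/p^NM$ has order at most $p^e$. Its cokernel has the same order, whence
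$$p^eL\subseteq(\theta-1)L+p^NM .$$

By Lemma 1, $\mathfrak L=p^{2e+2r}L$ is isospectral. By (1), $\Gamma=\exp\mathfrak L$ is a group. Its image in $Q$ is a $\bar\varphi$-invariant normal subgroup, of index at most
$$p^{2r^2}\cdot p^{2r^3}\cdot p^{(2e+2r)r^2}\le p^{5r^3(e+1)} .$$
Lemma 5 completes the proof. ∎

## 3. Complements.

Since $\varphi$ need not have order prime to $p$, Theorem 2 applies to $p$-automorphisms of $p$-groups. Here no hypothesis on the rank is needed.

Let $P$ be a finite $p$-group with an automorphism of order $p^n$ having $p^e$ fixed points. The derived length of $P$ is bounded in terms of $p^n$ and $e$. This was proved by Alperin [1] for $n=1$ and by Shalev [16] in general. Khukhro [8] and Jaikin-Zapirain [6] found subgroups of bounded index whose derived length is bounded in terms of $p^n$ alone and $e$ alone, respectively. The general bounds in these papers are exponential in the parameter concerned. We obtain a bound for the whole group that is logarithmic in both.

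**Corollary 1.** If a nontrivial finite $p$-group $P$ has an automorphism of order $p^n$ with $p^e$ fixed points, then
$$\mathrm{dl}(P)\le15\lg(ep^n)+15 .$$

*Proof.* Note that $e\ge1$. Let $C$ be a characteristic subgroup of $P$. On $C/\Phi(C)$ the automorphism is unipotent, with at most $e$ Jordan blocks, each of size at most $p^n$. So $C$ can be generated by $ep^n$ elements. Apply Theorem 2 with $r=ep^n$, and use $\lg(e+1)\le\lg e+1$. ∎

**Corollary 2.** If a finite $p$-group $P$ contains an element whose centralizer has order $c$, then
$$\mathrm{dl}(P)\le30\lg c+15 .$$

*Proof.* We may assume that $P$ is nontrivial. Write $c=p^e$. Conjugation by the element has order $p^n\le c$, and $e\le c$. Apply Corollary 1. ∎

*Remarks.* (i) Corollary 2 has the right order of growth. A Sylow $2$-subgroup of the symmetric group of degree $2^n$ has derived length $n$, and it contains a $2^n$-cycle, whose centralizer has order $2^n$.

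(ii) The rank enters the proof through the size of the matrices in Section 2. So the method does not improve Kreknin's bound in terms of the order of the automorphism, where the rank is unrestricted.

(iii) For fixed-point-free automorphisms, Theorem 1 and Example (1) place the best coefficient of $\lg r$ between $1/2$ and $16$. We do not know its value.
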